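\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\gnd}{\mathrm{gnd}}
\newcommand{\exc}{\mathrm{exc}}
\begin{document}

\title{Permanent Mpemba Effect in an Expanding Lieb--Liniger Gas at Every Finite Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Mpemba effect, the more distant of two systems overtakes the other on the way to a stationary state. A numerical study has reported such a crossing for a strongly interacting Bose gas released into a larger hard-wall box. Whether the reversal lasts, and how it depends on the coupling and the distance function, has remained open.

We answer these questions within Euler-scale generalized hydrodynamics, treating the full nonlinear equation. At every finite repulsion and every expansion ratio, a gas at any positive temperature eventually overtakes the ground state and stays ahead forever. This holds for all convex distances of the density profile at once. The thermal profile flattens faster than any power of time, while the ground-state profile stays a distance at least of order $t^{-2}$ from uniform.

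This lower bound is an interaction effect. In the Tonks--Girardeau limit it disappears, and the curves recross infinitely often. For the imbalance between two fixed regions, the reversal holds outside a set of times of finite total length, and this exceptional set cannot be removed.
\end{abstract}

\section{Introduction}

A system that starts farther from equilibrium need not arrive later. Since the observations of Mpemba and Osborne \cite{MO}, this possibility has been understood in Markovian dynamics through the weight of the slowest mode \cite{LR}. Vu and Hayakawa used majorization to formulate an effect that holds for all monotone distances together \cite{VH}.

In closed quantum systems the effect was identified in symmetry restoration \cite{AMC,review}. For integrable models, including interacting ones, it has been related to the charge carried by slow quasiparticles after a homogeneous quench \cite{Ryl}. In chaotic chains it can result from hydrodynamic tails with different exponents \cite{MPF}. Less is known for inhomogeneous quenches. A hydrodynamic analysis of free-fermion chains coupled to reservoirs found no effect \cite{PAC}.

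Datta \cite{Datta} considered the sudden expansion of a Lieb--Liniger gas \cite{LL} in a box. Monte Carlo data at strong coupling indicated that the density imbalances of the ground state and an excited state cross and do not recross. The dependence on coupling, size and observable was left open. For free fermions and impenetrable bosons, related expansions are exactly solvable \cite{CSC}, and a Fermi sea released from a box is known to relax as $1/t$ \cite{KMM}.

In this work we treat every coupling in the thermodynamic limit. Comparing decay exponents is not enough to decide whether a reversal lasts. The $1/t$ tail of the ground state oscillates, and it vanishes everywhere in the box at a periodic sequence of times. The outcome depends on the next order. We compute that order and prove that it cannot vanish at finite coupling.

Our framework is generalized hydrodynamics (GHD) \cite{CDY,BCDF}, the standard large-scale description of this gas, which has been tested experimentally \cite{exp}. We take the GHD equation as given and do not derive it from the Schr\"odinger equation. Both theorems below are statements about its solution, proved without linearization or expansion in the coupling.

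Section 2 specifies the quench and Sec.~3 the density dynamics. Section 4 introduces the distances. The results and their proofs are in Sec.~5, and Sec.~6 concludes.

\section{Model and Quench Protocol}

With $\hbar=m=1$, the Hamiltonian is
\begin{equation}
H=-\frac12\sum_{i=1}^N\partial_{x_i}^2+c\sum_{i<j}\delta(x_i-x_j),\qquad c>0,
\end{equation}
with hard walls at $0$ and $L$. The gas is prepared in $[0,L_0]$ and released at $t=0$. We send $N,L\to\infty$ at fixed $c$, $N/L$ and $r=L_0/L\in(0,1)$, and measure position and time in units of $L$.

The scattering kernel is
\begin{equation}
K(\theta)=\frac{c}{\pi(c^2+\theta^2)},
\end{equation}
and $Kf$ denotes convolution in the rapidity $\theta$. The state in the small box is described by an even filling function $0\le n_0(\theta)\le1$. We compare two preparations:
\begin{itemize}
\item the \emph{ground state}, $n_0=\mathbf 1_{[-B,B]}$ with $B>0$;
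\item a \emph{smooth excited state}, with $n_0\in C^p$ for some $p\ge3$, $n_0\not\equiv0$, and $(1+|\theta|)\,n_0^{(j)}\in L^1$ for $0\le j\le p$.
\end{itemize}
An excited filling may describe an ensemble or a sequence of individual Bethe eigenstates. A thermal state has $n_0=(1+e^{\varepsilon/T})^{-1}$ with $\varepsilon=\theta^2/2-\mu-T\,K\ln(1+e^{-\varepsilon/T})$ \cite{YY}. The last term is bounded together with all its derivatives, so every $T>0$ is allowed, with arbitrary $p$.

The two gases evolve with the same $c$ and $L$. Their initial widths $r_\gnd,r_\exc$ and their particle numbers may be equal or different. In both cases
\begin{equation}
\kappa:=\|Kn_0\|_\infty\le\frac2\pi\arctan\frac{\|n_0\|_1}{2c}<1 .
\end{equation}
Hence $1-Kn$ is inverted by a positive Neumann series whenever $0\le n\le n_0$.

\section{Density Dynamics}

The GHD equations for the local filling $n(x,\theta,t)$ are
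\begin{equation}\label{ghd}
\partial_t(n\sigma)+\partial_x(n\sigma v)=0,\qquad
\sigma=1+K(n\sigma),\qquad \sigma v=\theta+K(n\sigma v).
\end{equation}
The particle density is $\rho(x,t)=\frac1{2\pi}\int n\sigma\,d\theta$. To include reflections, we unfold the box into a ring of length $2$ with $n(-x,-\theta,t)=n(x,\theta,t)$. Initially $n=n_0$ for $|x|<r$ and $n=0$ elsewhere on the ring.

\subsection{Spatial Regions and Observables}

Let $\bar\rho=N/L$. The excess of particles to the left of a cut at $x$ is measured by
\begin{equation}
h(x,t)=\int_0^x[\rho(y,t)-\bar\rho]\,dy .
\end{equation}
Let $\sigma_0=1+K(n_0\sigma_0)$ refer to the initial state, and define
\begin{equation}\label{bar}
\bar\sigma=1-r+r\sigma_0,\qquad w=\frac{r\sigma_0}{\bar\sigma}\in(0,1),\qquad \bar n=w\,n_0 .
\end{equation}
Then $\bar\sigma=1+K(\bar n\bar\sigma)$ and $\int\bar n\bar\sigma=2\pi\bar\rho$. Thus $\bar n$ is the homogeneous state with the same conserved charges. Its effective velocity, defined by \eqref{ghd}, is denoted by $\bar v(\theta)$. The functions in \eqref{bar} are even, and $\bar v$ is odd.

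\subsection{Exact Representation}

Let $b_1$ be the $2$-periodic function equal to $(y-1)/2$ on $(0,2)$. Let $b_{j+1}$ be the periodic primitive of $b_j$ with zero mean. The function
\begin{equation}
s_w(y)=b_2(y-w)-b_2(y+w)
\end{equation}
is odd and $2$-periodic. It equals $(1-w)y$ on $[0,w]$ and $w(1-y)$ on $[w,1]$.

We use the integrated form of GHD \cite{DSY}, in the version of H\"ubner and Doyon \cite{HD}. They show that \eqref{ghd} has a unique weak solution if $\|K\sup_xn(x,\cdot,0)\|_\infty<1$ and $\theta\,n(x,\theta,0)$ is bounded. Both conditions hold here. The solution is $n=\partial_X\mathcal N(X,\theta)$, where $X(x,\theta,t)$ is the unique solution of
\begin{equation}\label{fix}
X=x-\theta t+K[\mathcal N(X,\cdot)] .
\end{equation}
Here $\mathcal N$ is the primitive of the initial filling in the coordinate $X(x,\theta,0)=\int_0^x\sigma(y,\theta,0)\,dy$. One has $\partial_xX=\sigma$ and $\partial_x\mathcal N=n\sigma$.

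In this coordinate the ring has length $2\bar\sigma$, and the gas occupies $|X|<r\sigma_0=w\bar\sigma$. Therefore
\begin{equation}\label{N}
\mathcal N(X,\theta)=\bar nX+n_0\bar\sigma\,s_w(X/\bar\sigma).
\end{equation}

\begin{lemma}\label{rep}
Write $\Theta=X/\bar\sigma=x-\bar vt+\eta$, and let $R=K+K\bar nK+K\bar nK\bar nK+\cdots$. Then
\begin{align}
\bar\sigma\eta&=R[\,n_0\bar\sigma s_w(\Theta)\,],\label{eta}\\
h&=\frac1{2\pi}\int n_0\bar\sigma^2s_w(\Theta)\,d\theta,\label{h}\\
\rho-\bar\rho&=\frac1{2\pi}\int n_0\bar\sigma\sigma\,s_w'(\Theta)\,d\theta .\label{rho}
\end{align}
The functions $\eta,\sigma,\bar\sigma,w,\bar v'$ and all their $\theta$-derivatives are bounded uniformly in $x,\theta,t$.
\end{lemma}

\begin{proof}
Put $F=n_0\bar\sigma s_w(\Theta)$ and $Z=\bar n\bar\sigma\eta+F$, so that $\mathcal N=\bar n\bar\sigma(x-\bar vt)+Z$. Substitute this into \eqref{fix} and use the equations for $\bar\sigma$ and $\bar v$. The result is $\bar\sigma\eta=KZ$, which gives \eqref{eta}.

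By reflection symmetry $\int\mathcal N\,d\theta$ vanishes at $x=0$, and $\int\bar n\bar\sigma\bar v=0$. Hence $2\pi h=\int Z$. Since $K$ is symmetric,
\[
\int\bar\sigma F=\int\bar\sigma(Z-\bar nKZ)=\int Z\,[\bar\sigma-K(\bar n\bar\sigma)]=\int Z .
\]
This proves \eqref{h}. Differentiating in $x$ gives \eqref{rho}.

Since $|s_w|\le1/4$ and $\kappa<1$, each of $\bar\sigma\eta$, $\sigma-1$, $\sigma_0-1$, $\bar\sigma-1$ and $\bar\sigma\bar v-\theta$ is $K$ applied to a uniformly bounded function. All derivatives of $K$ are integrable, and $\bar\sigma\ge1$. For $\bar v'$ we also need $\theta\bar\sigma^{(j)}$ to be bounded for $j\ge1$. This holds because $\theta K^{(j)}\in L^1$ and $\theta n_0$ is bounded.
\end{proof}

\subsection{Dephasing}

Monotonicity of the effective velocity is discussed in Ref.~\cite{DYC}. We need a uniform version.

\begin{lemma}\label{vel}
For all $\theta$, $\bar v'(\theta)\ge1-\kappa$.
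\end{lemma}

\begin{proof}
Consider the homogeneous states $n=\lambda\bar n$ with $0\le\lambda\le1$. Differentiating the last two equations in \eqref{ghd} gives
\[
\sigma v'(\theta)=1+\int K'(\theta-\theta')\,n\sigma(\theta')\,[v(\theta')-v(\theta)]\,d\theta' .
\]
The factor $K'(\theta-\theta')$ has the sign of $\theta'-\theta$. Thus $v'\ge0$ everywhere implies $v'\ge1/\sigma\ge1-\kappa$ everywhere. By the Neumann series and the bounds in Lemma~\ref{rep}, $\inf_\theta v'$ is continuous in $\lambda$. It equals $1$ at $\lambda=0$ and cannot enter $[0,1-\kappa)$, so it is at least $1-\kappa$ at $\lambda=1$.
\end{proof}

Set $\Theta_\pm=\Theta\mp w$, so that $s_w(\Theta)=\sum_\pm\pm\,b_2(\Theta_\pm)$. By the two lemmas,
\[
\Theta_\pm'=-t\bar v'\mp w'+\eta'\le-\tfrac12(1-\kappa)t
\]
for large $t$. Moreover, $t/\Theta_\pm'$ has uniformly bounded derivatives of every order. Each use of
\begin{equation}\label{ibp}
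\int a\,b_j(\Theta_\pm)\,d\theta=\Big[\frac{a}{\Theta_\pm'}\,b_{j+1}(\Theta_\pm)\Big]-\int\Big(\frac a{\Theta_\pm'}\Big)'b_{j+1}(\Theta_\pm)\,d\theta
\end{equation}
therefore gains a factor $1/t$. This is the usual phase-mixing argument. It applies to the nonlinear problem because the feedback $\eta$ remains smooth in $\theta$ for all time.

\section{Distance Function and Mpemba Criterion}

\subsection{Observable for Density Redistribution}

The difference of the mean densities on the two sides of a cut at $\ell\in(0,1)$ has modulus
\begin{equation}
D_\ell(t)=\frac{|h(\ell,t)|}{\ell(1-\ell)} .
\end{equation}
The choice $\ell=r$ is the observable of Ref.~\cite{Datta}. Its stationary value in the thermodynamic limit is zero, as shown below.

\subsection{Distance from the Stationary Profile}

To remove the choice of a cut, we use
\begin{equation}
\mathcal D_\Phi(t)=\int_0^1\Phi\big(\rho(x,t)/\bar\rho\big)\,dx,\qquad
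\mathcal D_{\max}(t)=\|h(\cdot,t)\|_\infty/\bar\rho ,
\end{equation}
where $\Phi$ is continuous and convex on $[0,\infty)$, with $\Phi(1)=0$. We call $\mathcal D$ a \emph{profile distance} if it is $\mathcal D_{\max}$, or $\mathcal D_\Phi$ with $\Phi$ strictly convex, or $\mathcal D_\Phi$ with $\Phi(z)=|z-1|$. Examples are relative entropy, total variation and the squared $L^2$ distance.

These distances are continuous in $t$. Indeed, $X$ is continuous in $t$ and strictly increasing in $x$, so dominated convergence applies to $n$ and $\rho$. Initially,
\begin{equation}\label{init}
\mathcal D_\Phi(0)=\Phi(0)+\frac{\Phi(1/r)-\Phi(0)}{1/r},\qquad \mathcal D_{\max}(0)=1-r .
\end{equation}
Every profile distance is thus strictly larger for a narrower initial box.

Two gases with the same $N$ and $L_0$ start at equal distance. A strict initial ordering of profile distances is obtained by taking $r_\exc<r_\gnd$. At equal $N$, this also orders $D_\ell(0)$ for $\ell<r_\gnd$. For $D_\ell$ one may instead keep the same box and give the excited gas more particles. None of our late-time estimates depends on which choice is made.

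\subsection{Mpemba Criterion}

We call the effect \emph{permanent} if, for some $t_c$,
\begin{equation}\label{crit}
\mathcal D^\exc(0)>\mathcal D^\gnd(0),\qquad
\mathcal D^\exc(t)<\mathcal D^\gnd(t)\quad\text{for all }t>t_c .
\end{equation}
This expresses the no-recrossing requirement of Ref.~\cite{Datta}.

The thermodynamic limit is necessary for \eqref{crit}. At finite $N$ the spectrum is discrete, and both states can be approximated in trace norm using finitely many levels. By Dirichlet's approximation theorem, all the corresponding phases return close to $1$ together at arbitrarily late times \cite{BL}. Any distance continuous in trace norm, including that of Ref.~\cite{Datta}, then recovers a strict initial ordering. A crossing at finite $N$ is therefore always undone by the unitary evolution.

\section{Results and Discussion}

\subsection{Density Observable: Ground and Excited States}

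For the ground-state gas, let $V=\bar v(B)>0$. Constants below may depend on the coupling and on the two preparations.

\begin{theorem}\label{main}
Let $0<c<\infty$. For any ground state and any smooth excited state, the following hold as $t\to\infty$.
\begin{enumerate}
\item[(a)] The excited gas satisfies $\|\rho_\exc-\bar\rho_\exc\|_\infty=O(t^{-p})$.
\item[(b)] The ground-state gas satisfies, up to positive constant factors above and below,
\[
\|h_\gnd(\cdot,t)\|_\infty\asymp\frac{\operatorname{dist}(Vt,\mathbb Z)}{t}+\frac1{t^2}.
\]
\item[(c)] There are constants $C,t_*$, independent of $\Phi$, such that
\[
\mathcal D_\Phi^\exc(t)\le C\,t^{2-p}\,\mathcal D_\Phi^\gnd(t)\qquad(t\ge t_*)
\]
for every convex $\Phi$, and likewise for $\mathcal D_{\max}$. If $r_\exc<r_\gnd$, every profile distance shows a permanent Mpemba effect, with its last crossing before $t_*$.
\item[(d)] For each cut $\ell$ there are time intervals $I_k$ of length $O(k^{-2})$, within $O(1/k)$ of $k/V$, such that $D_\ell^\exc<D_\ell^\gnd$ at all large times outside $\bigcup_kI_k$. For all large $k$, $D_\ell^\gnd$ vanishes somewhere in $I_k$.
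\end{enumerate}
\end{theorem}

\begin{theorem}\label{tg}
Let $c=\infty$. For the ground state and any thermal state with $T>0$, the ordering of every profile distance reverses at arbitrarily late times, infinitely often.
\end{theorem}

\paragraph{Proof of (a).}
In \eqref{rho}, write $s_w'(\Theta)=\sum_\pm\pm\,b_1(\Theta_\pm)$. The amplitude $n_0\bar\sigma\sigma$ has $p$ derivatives in $L^1$, uniformly in $x$ and $t$. Apply \eqref{ibp} $p$ times. There are no boundary terms, and the result is $O(t^{-p})$. \qed

\subsection{The Ground State to Second Order}

For the ground state, the edges $\theta=\pm B$ contribute boundary terms. Put
\[
u=\bar v'(B),\quad W=w(B),\quad \sigma_*=\bar\sigma(B),\quad R_\pm=R(B,\pm B),\quad y_{1,2}=x\mp Vt,
\]
and define $s=s_W$ and
\begin{align*}
S(y)&=b_3(y-W)-b_3(y+W),\\
P(y)&=b_3(y-W)+b_3(y+W),\\
U(y)&=b_4(y-W)-b_4(y+W).
\end{align*}
Then $U'=S$ and $S'=s$. The function $S$ is even, and $s,P,U$ are odd. All error terms below are uniform in $x$.

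For any fixed smooth amplitude $a$, three applications of \eqref{ibp} give
\begin{equation}\label{edge}
\int_{-B}^Ba\,s_w(\Theta)\,d\theta=\sum_\pm\pm\Big[\frac a{\Theta_\pm'}b_3(\Theta_\pm)-\frac1{\Theta_\pm'}\Big(\frac a{\Theta_\pm'}\Big)'b_4(\Theta_\pm)\Big]_{-B}^B+O(t^{-3}).
\end{equation}
The kernel $R$ is smooth, symmetric, and unchanged when both arguments change sign. Applying \eqref{edge} to \eqref{eta} and to its $\theta$-derivative shows that $\eta,\eta'=O(1/t)$ on $[-B,B]$. Reinserting this bound gives
\begin{equation}\label{etaB}
\eta(\pm B)=-\frac{R_\pm S(y_1)-R_\mp S(y_2)}{ut}+O(t^{-2}),
\end{equation}
as well as
\[
\frac1{\Theta_\pm'}=-\frac1{t\bar v'}\pm\frac{w'}{t^2\bar v'^2}+O(t^{-3}),\qquad
\frac1{\Theta_\pm'}\Big(\frac a{\Theta_\pm'}\Big)'=\frac{(a/\bar v')'}{t^2\bar v'}+O(t^{-3}).
\]

Now take $a=\bar\sigma^2$. The functions $w'$ and $(a/\bar v')'$ are odd. With $\beta=-u\sigma_*^{-2}(\bar\sigma^2/\bar v')'(B)$, Eq.~\eqref{h} becomes
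\begin{align}
\frac{2\pi ut}{\sigma_*^2}\,h={}&S\big(y_2+\eta(-B)\big)-S\big(y_1+\eta(B)\big)\notag\\
&+\frac{w'(B)[P(y_1)+P(y_2)]+\beta[U(y_1)+U(y_2)]}{ut}+O(t^{-2}).\label{two}
\end{align}
Write $Vt=k+\epsilon$ with $k\in\mathbb Z$ and $|\epsilon|\le1/2$, and set $y=x+k$. Then $y_{1,2}\equiv y\mp\epsilon$ modulo $2$. Since $s$ is Lipschitz, we may expand \eqref{two} to first order in $\eta$. Using \eqref{etaB}, we obtain
\begin{equation}\label{key}
\frac{\pi ut}{\sigma_*^2}\,h(x,t)=\frac{S(y+\epsilon)-S(y-\epsilon)}2+\frac{g(y)}{ut}+O\Big(\frac{|\epsilon|}t+\frac1{t^2}\Big),
\end{equation}
where
\begin{equation}\label{g}
g=\Gamma\,sS+w'(B)\,P+\beta\,U,\qquad \Gamma=R_+-R_- .
\end{equation}

The first term in \eqref{key} vanishes at $\epsilon=0$, and near that time it is approximately $\epsilon\,s(y)$. If $g$ were a multiple of $s$, a small shift in time would cancel the second term as well. We must exclude this.

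\subsection{Role of Interactions and Integrability}

\begin{lemma}\label{nc}
For all $0<c<\infty$, $B>0$ and $0<r<1$, the function $g$ is not a multiple of $s$.
\end{lemma}

\begin{proof}
Since $s$ is piecewise linear, it suffices to show that the one-sided second derivatives of $g$ differ at $y=W$.

Away from the kinks, $(sS)''=3ss'$. At $W$ the slope $s'$ jumps by $-1$, and $s(W)=W(1-W)$. The function $P''=b_1(y-W)+b_1(y+W)$ also jumps by $-1$, while $U''=s$ is continuous. From \eqref{bar}, $w'=w(1-w)\sigma_0'/\sigma_0$. Therefore
\begin{equation}\label{jump}
g''(W^+)-g''(W^-)=-W(1-W)\,(3\Gamma-\Gamma_0),\qquad \Gamma_0=-\frac{\sigma_0'(B)}{\sigma_0(B)} .
\end{equation}
We show that $3\Gamma>\Gamma_0$.

Let $K_-(\theta,\theta')=K(\theta-\theta')-K(\theta+\theta')$, which is nonnegative for $\theta,\theta'\ge0$. The odd function $f(\theta)=R(\theta,B)-R(\theta,-B)$ solves
\begin{equation}\label{odd}
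f(\theta)=K_-(\theta,B)+\int_0^BK_-(\theta,\theta')\,\bar n(\theta')f(\theta')\,d\theta' .
\end{equation}
All terms of its Neumann series are nonnegative on $[0,B]$. With $q=4B^2/c^2$, this gives
\begin{equation}\label{low}
\Gamma=f(B)\ge\gamma_1:=K_-(B,B)=\frac1{\pi c}\,\frac q{1+q}\ge\frac{\min(1,q)}{2\pi c}.
\end{equation}

Next, differentiate $\sigma_0=1+\int_{-B}^BK(\theta-\theta')\sigma_0(\theta')\,d\theta'$ and integrate by parts. This shows that $-\sigma_0'/\sigma_0(B)$ solves \eqref{odd} with $\bar n$ replaced by $1$. Hence $\Gamma_0=\sum_{j\ge1}\gamma_j$, where $\gamma_j$ is the $j$-fold iterate of $K_-$ on $[0,B]$, evaluated at $(B,B)$. The $j$-fold convolution of $K$ is the Lorentzian $K_{jc}$ of width $jc$. We use this to bound $\gamma_j$ in two ways.

First, extend the integrations to $[0,\infty)$. There $K_-$ is the action of $K$ on odd functions, so
\[
\gamma_j\le K_{jc}(0)-K_{jc}(2B)\le\frac q{\pi cj^3}.
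\]

Second, use $K_-\le K$ and extend the integrations to $(-\infty,B]$. This gives the weight of closed $j$-step paths that start at their highest point. The weight of all closed paths is $K_{jc}(0)$, and it is invariant under cyclic shifts of the steps. For almost every path, exactly one of the $j$ shifts starts at the highest point; this is the classical cyclic argument for random walks \cite{Sp}. Thus
\[
\gamma_j\le\frac{K_{jc}(0)}j=\frac1{\pi cj^2}.
\]

Together with \eqref{low}, these bounds give $\gamma_j\le2\gamma_1/j^2$. Summing over $j\ge2$ yields $\Gamma_0\le(\pi^2/3-1)\gamma_1$, and so
\begin{equation}\label{gap}
3\Gamma-\Gamma_0\ge\Big(4-\frac{\pi^2}3\Big)\gamma_1>0 .\qedhere
\end{equation}
\end{proof}

\paragraph{Proof of (b).}
The upper bound follows directly from \eqref{key}. For the lower bound, note that $S$ is even, $2$-periodic and strictly increasing on $[0,1]$. For fixed $y\notin\mathbb Z$, the only zero of $S(y+\epsilon)-S(y-\epsilon)$ in $|\epsilon|\le1/2$ is therefore $\epsilon=0$. This zero is simple because $s(y)\ne0$. Hence
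\begin{equation}\label{simple}
|S(y+\epsilon)-S(y-\epsilon)|\ge C_y|\epsilon|,\qquad C_y>0 .
\end{equation}

Choose a large constant $M$. If $|\epsilon|\ge M/t$, the first term of \eqref{key} dominates at $x=1/2$. Then $\|h\|_\infty$ is at least a constant times $|\epsilon|/t$.

If $|\epsilon|\le M/t$, the right side of \eqref{key} equals
\begin{equation}\label{near}
\epsilon\,s(y)+\frac{g(y)}{ut}+O(t^{-2}).
\end{equation}
Since $s$ and $g$ are odd and $2$-periodic, the supremum of any linear combination of them in absolute value is attained on $[k,k+1]$. By Lemma~\ref{nc}, $d=\inf_{\alpha\in\mathbb R}\|g/u+\alpha s\|_\infty$ is positive. Thus \eqref{near} has supremum norm at least $d/t-O(t^{-2})$, and $\|h\|_\infty$ is at least a constant times $t^{-2}$. The two cases prove (b). \qed

\subsection{Robustness with Respect to the Distance}

\paragraph{Proof of (c).}
For each gas let $z=\rho/\bar\rho-1$, so that $\int_0^1z=0$. Put
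\[
a=\|z_\exc\|_\infty,\qquad A=\tfrac12\|z_\gnd\|_1\ge\mathcal D_{\max}^\gnd .
\]
By (a) and (b), $a/A\le Ct^{2-p}<1$ for all $t\ge t_*$, with $t_*$ large enough. Since $\mathcal D_{\max}^\exc\le a$, the same estimates give the claim for $\mathcal D_{\max}$.

Subtract a supporting line from $\Phi(1+z)$ to obtain a convex function $\phi\ge0$ with $\phi(0)=0$. Then $\mathcal D_\Phi=\int_0^1\phi(z)\,dx$. The positive and negative parts of $z_\gnd$ each have integral $A$. Applying Jensen's inequality to each part gives
\[
\mathcal D_\Phi^\gnd\ge\phi(A)+\phi(-A).
\]
For $|z|\le a\le A$, convexity gives $\phi(z)\le(a/A)[\phi(A)+\phi(-A)]$. Therefore $\mathcal D_\Phi^\exc\le(a/A)\,\mathcal D_\Phi^\gnd$.

For a profile distance, $\mathcal D^\gnd>0$ when $A>0$, so the ordering is strict for $t\ge t_*$. If $r_\exc<r_\gnd$, the initial ordering is the opposite one by \eqref{init}. Continuity then gives a last crossing before $t_*$. \qed

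\medskip
Thus the excited profile majorizes the ground-state profile initially and is majorized by it at all late times. This is the distance-independent form of the effect introduced for Markov processes in Ref.~\cite{VH}.

\subsection{Dependence on Sampling Region}

\paragraph{Proof of (d).}
Set $x=\ell$, so that $y$ takes only two values modulo $2$, neither an integer. By (a), $h_\exc(\ell,t)=O(t^{-3})$.

For $|\epsilon|\ge M/t$ with $M$ large, \eqref{key} and \eqref{simple} show that $|h_\gnd(\ell,t)|$ is at least a constant times $t^{-2}$. The excited gas is then ahead.

For $|\epsilon|\le M/t$ we have $1/t=V/k+O(k^{-3})$, and \eqref{near} becomes
\[
s(y)(\epsilon-\epsilon_k)+O(k^{-2}),\qquad \epsilon_k=-\frac{Vg(y)}{uk\,s(y)} .
\]
Take $M$ large enough that $|\epsilon_k|\le M/(2t)$. Define $I_k$ by $|\epsilon-\epsilon_k|\le M'k^{-2}$, with $M'$ a sufficiently large constant. Outside $I_k$ we have $|h_\gnd|>|h_\exc|$. At the two ends of $I_k$, $h_\gnd$ has opposite signs, so it vanishes inside. \qed

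\medskip
Since $\sum_kk^{-2}<\infty$, the imbalance of Ref.~\cite{Datta} favors the excited gas except during a finite total time. The zeros of $D_\ell^\gnd$ show that strict permanence is impossible for any fixed cut.

\subsection{The Tonks--Girardeau Limit}

\paragraph{Proof of Theorem \ref{tg}.}
At $c=\infty$ we have $K=0$, and \eqref{ghd} is the free streaming of the underlying fermions. Then $\bar\sigma=1$, $w=r$, $\eta=0$, and \eqref{h} gives exactly
\[
h_\gnd(x,t)=\frac{S(x+Bt)-S(x-Bt)}{2\pi t}.
\]
At $t=(k+\frac12)/B$ this has size of order $1/t$. Part (a) remains valid, so the argument for (c) shows that the thermal gas is strictly ahead at these times, for large $k$.

At $t=k/B$ the ground-state profile is exactly uniform. It remains to show that the thermal profile is not, for infinitely many $k$. By \eqref{rho},
\[
\int_0^1\rho_\exc(x,k/B)\cos\pi x\,dx=\frac{\sin\pi r_\exc}{2\pi^2}\int n_0(\theta)\cos\frac{\pi k\theta}B\,d\theta .
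\]
Up to a constant factor, these are the Fourier coefficients of $Q(\theta)=\sum_{j\in\mathbb Z}n_0(\theta+2Bj)$. If only finitely many were nonzero, $Q$ would be entire.

However, $n_0=(1+e^{(\theta^2/2-\mu)/T})^{-1}$ is meromorphic, with Gaussian decay in horizontal strips. Its lowest poles in the upper half-plane are $\theta_*=\sqrt{2\mu+2\pi iT}$ and $-\overline{\theta_*}$, with residues $-T/\theta_*$ and $T/\overline{\theta_*}$. Neither the first residue nor their sum is zero. Hence $Q$ has a pole at $\theta_*$ and is not entire. \qed

\subsection{Interpretation of the Crossing Behavior}

A smooth filling dephases rapidly. In the ground state the two Fermi edges survive as counterpropagating waves of amplitude $1/t$ and speed $V$. For impenetrable bosons these waves cancel exactly whenever $Vt$ is an integer.

Finite repulsion spoils the cancellation in two competing ways. The waves displace the edges through scattering, which produces $\Gamma$. The fraction $w$ of the ring occupied in the coordinate $X$ also becomes rapidity dependent, which produces $\Gamma_0$. Inequality \eqref{gap} shows that the first contribution to the jump \eqref{jump} is the larger one at every coupling. At strong coupling the jump is of order $B^2/c^3$, so it is absent at the first two orders in $1/c$.

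The excited gas need not have faster particles. Theorem~\ref{main} holds at arbitrarily low positive temperature, although $t_*$ depends on $T$.

\subsection{Relation to the Classical Mpemba Effect}

In the Markovian setting, a preparation wins by having less weight on the slowest mode \cite{LR}. The analogue of that mode here is the Fermi edge, which thermal smoothing removes. Because the edge contribution oscillates, removing it is not sufficient for a permanent effect, as Theorem~\ref{tg} shows. One also needs the lower bound supplied by Lemma~\ref{nc}.

\section{Conclusions and Outlooks}

Within GHD, box expansion of the Lieb--Liniger gas shows a permanent Mpemba effect at every finite repulsion. Any thermal or smooth excited state released from a narrower box overtakes the ground state and remains ahead in all convex distances of the density. This extends the strong-coupling numerical crossing of Ref.~\cite{Datta} to all couplings and expansion ratios. It also locates the limits of permanence, which fails at finite $N$, at $c=\infty$, and for the imbalance across a fixed cut.

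The thermodynamic limit is taken before the long-time limit, so diffusive and finite-size corrections are not included. We have shown that there is a last crossing, but not that it is the only one. The number of earlier crossings and the comparison of two positive temperatures remain open.

\medskip
\noindent{\bf Data availability statement:} This work is analytical and uses no numerical or experimental data.

\end{document}
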